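\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{mocon}{Min-Oo Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\numberwithin{equation}{section}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[Rigidity theorems on solid tori]{Rigidity Theorems on Solid Tori with Positive Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Min-Oo conjecture is false for the hemisphere. We prove its analogue for the solid torus $B^2\times T^{n-2}$, $3\le n\le 7$, with no smallness assumption. This follows from a sharp extension to scalar curvature of Toponogov's bound on the length of a convex boundary.
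\end{abstract}
\maketitle

\section{Introduction}

The positive mass theorem implies that a Euclidean ball is determined, among manifolds with non-negative scalar curvature, by the metric and mean curvature of its boundary \cite{M,ST}. For a positive lower bound on curvature, the basic result is two-dimensional. Toponogov \cite{T} proved that a compact surface with Gauss curvature $K\ge1$ and convex boundary has boundary length at most $2\pi$. Equality holds only for the hemisphere (see also \cite{HW}). Min-Oo proposed the following extension.

\begin{mocon}
Let $g$ be a metric on $\mathbb S^n_+$ with scalar curvature $R\ge n(n-1)$. If the boundary is totally geodesic and carries the standard metric, then $g$ is round.
\end{mocon}

Hang--Wang \cite{HW} proved this when $\Ric\ge(n-1)g$. Huang--Wu \cite{HuW} proved it for hypersurfaces of Euclidean and hyperbolic space that satisfy an incorporation condition. Brendle--Marques--Neves \cite{BMN} then found counterexamples for every $n\ge3$. For smaller spherical caps, rigidity is known when the metric is close to the round one (Brendle--Marques \cite{BM}, Gong--Wei \cite{GW}) or when the radius is small (Zhang--Zhao \cite{ZZ}, Mondal--Yau \cite{MY}). It fails for all radii near $\pi/2$; see \cite{MY}. This leaves the question behind the conjecture. Is there a manifold with $R=n(n-1)$ and minimal boundary that is globally rigid?

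We show that there is. The boundary circle in Toponogov's theorem is a torus as well as a sphere, and the theorem extends when it is read as a torus. The model is not a domain in $\mathbb S^n$. For $0\le r<\pi/n$ put
\begin{equation}\label{eq:fV}
\varphi=\frac{nr}2,\qquad V(r)=(\cos\varphi)^{2/n},\qquad f(r)=\frac2n\,\sin\varphi\,(\cos\varphi)^{(2-n)/n}.
\end{equation}
Given any flat torus $(T^{n-2},g_T)$, consider the metric
\[
g_0=dr^2+f(r)^2d\theta^2+V(r)^2g_T,\qquad \theta\in\mathbb R/2\pi\mathbb Z .
\]
It is smooth at $r=0$ and has scalar curvature $n(n-1)$. It is the counterpart, for a positive cosmological constant, of the static Horowitz--Myers metric \cite{HM}. The level sets of $r$ have mean curvature
\begin{equation}\label{eq:H0}
H_0(r)=\frac{f'}f+(n-2)\frac{V'}V=\frac n2\cot\varphi-\frac{n-2}2\tan\varphi,
\end{equation}
which decreases from $+\infty$ to $-\infty$. (The boundary of the unit ball in $\mathbb R^n$ has mean curvature $n-1$ in our convention.) For $h\in\mathbb R$, define $r_h$ by $H_0(r_h)=h$, and set
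\[
\Omega_h=\{r\le r_h\}\cong B^2\times T^{n-2},\qquad L_h=2\pi f(r_h).
\]
Thus $\Omega_0$ has minimal boundary, and its meridians have length
\[
L_0=\frac{4\pi}n\Big(\frac n{2n-2}\Big)^{1/2}\Big(\frac{2n-2}{n-2}\Big)^{(n-2)/(2n)}.
\]
In the limit $n\to2$, $\Omega_0$ becomes $\mathbb S^2_+$ and $L_0$ becomes $2\pi$. All metrics below are smooth up to the boundary.

\begin{theorem}\label{th:torus}
Let $3\le n\le7$ and $h\ge0$. Let $g$ be a metric on $\Omega_h$ with $R\ge n(n-1)$. Assume that $g$ and $g_0$ induce the same metric on $\partial\Omega_h$, and that the boundary has mean curvature $H\ge h$ with respect to $g$. Then $g$ is isometric to $g_0$, by a diffeomorphism that fixes the boundary.
\end{theorem}

The range of $h$ is optimal: the statement fails for every $h<0$ (Example~\ref{ex:neg}). Theorem~\ref{th:torus} is the equality case of an inequality in which the boundary metric is arbitrary.

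\begin{defn}\label{de:toral}
Let $M$ be a compact connected oriented $d$-manifold with boundary, $d\ge2$, and let $\xi\in H^1(\partial M;\mathbb Z)$. We call $(M,\xi)$ \emph{toral} if there are $\beta_1,\dots,\beta_{d-2}\in H^1(M;\mathbb Z)$ with
\[
\int_{\partial M}\xi\wedge\beta_1\wedge\dots\wedge\beta_{d-2}\ne0 .
\]
Given a metric on $M$, let $\ell(M)$ be the infimum of the lengths of the closed curves in $\partial M$ that are contractible in $M$ and on which $\xi$ does not vanish.
\end{defn}

\begin{theorem}\label{th:sys}
Let $3\le n\le7$, and let $(M^n,\xi)$ be toral. If $R\ge n(n-1)$ and $H\ge h\ge0$, then
\[
\ell(M)\le L_h .
\]
Equality holds if and only if the universal covers of $M$ and $\Omega_h$ are isometric.
\end{theorem}

In dimension three the interior topology can be arbitrary, and $L_0=2^{4/3}\pi/\sqrt3\approx4.57$. For comparison, the Clifford torus has systole $\sqrt2\,\pi\approx4.44$.

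\begin{theorem}\label{th:three}
Let $M$ be a compact connected orientable three-manifold with $R\ge6$ and, if $\partial M\neq\emptyset$, with $H\ge h\ge0$.
\begin{enumeratei}
\item If some component of $\partial M$ is not a sphere, then $\partial M$ contains a homologically nontrivial closed curve of length at most $L_h$ that is contractible in $M$.
\item Every compact connected two-sided stable free boundary minimal surface in $M$ has boundary length at most $L_h$.
\item If $M$ is closed, then every closed embedded orientable minimal surface of positive genus in $M$ contains a homologically nontrivial closed curve of length at most $L_0$.
\end{enumeratei}
All three bounds are sharp.
\end{theorem}

The closest earlier work is that of Brendle--Hung \cite{BH} on the Horowitz--Myers conjecture, from which the topological hypothesis above is taken. They prove systolic inequalities for the boundary when $R\ge-n(n-1)$ and when $R\ge0$; see also Y.~Wang \cite{W1,W2}. For positive scalar curvature, Ambrozio \cite{A} and Barbosa--Conrado \cite{BC} estimate a combination of area and boundary length. In the setting of Theorem~\ref{th:three}~(ii) their inequality is $3|\Sigma|+h|\partial\Sigma|\le2\pi$, which gives no control on the length when $h=0$.

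As in \cite{BH}, we use the minimal slicing of Schoen--Yau \cite{SY} to reduce the problem to a surface. The new ingredient is the following spectral form of Toponogov's theorem. Here $n>2$ may be any real number. We write $D_h$ for the disk $\{r\le r_h\}$ with the metric $dr^2+f^2d\theta^2$, and put
\[
R_0=n(n-1),\qquad\gamma=\frac{4(n-2)}{n-1}\in(0,4).
\]

\begin{theorem}\label{th:surf}
Let $n>2$ and $h\ge0$. Let $D$ be a compact connected surface with nonempty boundary, Gauss curvature $K$, and boundary geodesic curvature $\kappa$. Suppose that
\[
Q(u):=\int_D\big(\gamma|\nabla u|^2+(2K-R_0)u^2\big)+2\int_{\partial D}(\kappa-h)u^2\ge0
\]
for all $u\in H^1(D)$. Then $D$ is a disk and $|\partial D|\le L_h$. If equality holds, then $D$ is isometric to $D_h$.
\end{theorem}

Changing signs in \cite{BH} does not prove this. The argument there uses the distance from $\partial D$, and it bounds $|\partial D|$ by a function of the inradius. For negative curvature the model radius is the worst case. For positive curvature it is the best case, and when $h=0$ the bound degenerates on thin disks.

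We use instead the distance from a point. Radial test functions have long been combined with the Fiala--Hartman inequality; see \cite{GL,Ca}. We keep the contribution of the corners where distance circles meet the boundary, and obtain a one-dimensional action integral along $\partial D$. The model circle is only a saddle point of this action. To get a lower bound, we choose the point so that its nearest and farthest boundary points alternate, as they do for Bonnesen's minimal annulus in the plane \cite{Bo}.

The restriction $n\le7$ comes only from the regularity of minimizing hypersurfaces. Our method does not determine the largest rigid spherical cap.

Section~\ref{se:surf} proves Theorem~\ref{th:surf}. Section~\ref{se:high} proves Theorems~\ref{th:torus}--\ref{th:three} and gives the counterexample for $h<0$. The Appendix proves the Fiala--Hartman inequality with boundary terms.

\section{Surfaces with Boundary}\label{se:surf}

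In this section $n>2$ is real and $h\ge0$. We begin with some identities for the model. From \eqref{eq:fV},
\[
\frac{V'}V=-\tan\varphi,\qquad \frac{f'}f=\frac n2\cot\varphi+\frac{n-2}2\tan\varphi,
\]
and therefore
\begin{equation}\label{eq:scal}
-2H_0'-H_0^2-(f'/f)^2-(n-2)(V'/V)^2=R_0 .
\end{equation}
For integer $n$, this says that $g_0$ has scalar curvature $R_0$. Put $q=(n-2)/n\in(0,1)$, and on $[0,\pi/n]$ define
\[
y=V^{n-1}=(\cos\varphi)^{1+q},\qquad u_0=\sqrt y,\qquad W=-y'=(n-1)\sin\varphi\,(\cos\varphi)^q .
\]
Direct differentiation gives, on $(0,\pi/n)$,
\begin{equation}\label{eq:ids}
W'=H_0W,\qquad W+H_0\,y=\frac1f,\qquad \gamma(u_0')^2-R_0\,y-2y''=0 .
\end{equation}
Since $\gamma u_0'/u_0=2(n-2)V'/V$, equations \eqref{eq:scal} and \eqref{eq:H0} can be written as
\begin{equation}\label{eq:ground}
\gamma\Delta u_0=(2K-R_0)u_0\ \text{ in }D_h,\qquad \gamma u_0'+2(\kappa-h)u_0=0\ \text{ on }\partial D_h .
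\end{equation}
In particular, $Q(u_0)=0$ on $D_h$.

The proof of Theorem~\ref{th:surf} has three ingredients. The first is proved in the Appendix. For $|v|\le1$ let
\begin{equation}\label{eq:F}
F(v)=\sqrt{1-v^2}+v\arcsin v=\max_{0\le\alpha\le\pi/2}\big(\cos\alpha+\alpha|v|\big).
\end{equation}

\begin{prop}\label{pr:FH}
Let $D$ be a compact Riemannian disk, let $p\in D$, and let $\rho$ be the intrinsic distance in $D$ from $p$. Write $\dot\rho$ for the derivative of $\rho|_{\partial D}$ with respect to arc length.
\begin{enumeratei}
\item There is a constant $C$ such that $|\{\rho\in E\}|\le C|E|$ for all Borel sets $E\subset\mathbb R$.
\item If $Y\in C^1([0,\infty))$ is non-increasing and $Y'$ is locally absolutely continuous, then
\[
\int_DK\,Y(\rho)+\int_{\partial D}\kappa\,Y(\rho)\le2\pi Y(0)-\int_DY''(\rho)+\int_{\partial D}Y'(\rho)F(\dot\rho).
\]
\end{enumeratei}
\end{prop}

The second ingredient is the choice of $p$.

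\begin{lemma}\label{le:alt}
Every compact Riemannian disk $D$ contains a point $p$ with the following property. There are four distinct points of $\partial D$, in cyclic order, at which $\dist(p,\cdot)|_{\partial D}$ takes alternately its minimum and its maximum.
\end{lemma}

\begin{proof}
Suppose not. For $p\in D$, let $m_p$ and $M_p$ be the sets of minimum and maximum points of $\dist(p,\cdot)|_{\partial D}$. A constant function has the stated property, so these compact sets are disjoint. Moreover, $M_p$ lies in a single component of $\partial D\setminus m_p$, since otherwise there would be four alternating points. Let $\Gamma_p$ be the complement of that component in $\partial D$. It is a closed arc or a point, it contains $m_p$, and it misses $M_p$.

Let $U\supset\Gamma_p$ be an open arc whose closure misses $M_p$. For $p'$ near $p$ we have $m_{p'}\subset U$ and $M_{p'}\cap U=\emptyset$. The connected set $\partial D\setminus U$ then misses $m_{p'}$ and contains $M_{p'}$. Hence $\Gamma_{p'}\subset U$.

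It follows that the pairs $(p,\tilde\Gamma)$, where $\tilde\Gamma$ is a lift of $\Gamma_p$ to the universal cover $\mathbb R$ of $\partial D$, form a covering space of $D$. Its local sheets are indexed by the lifts of $U$. Since $D$ is simply connected, this covering has a section. But $\Gamma_p=\{p\}$ for $p\in\partial D$. So the section restricts to a continuous section of $\mathbb R\to\partial D$, which is impossible.
\end{proof}

The third ingredient is an inequality in one variable. Let $G=W+hy$. By \eqref{eq:ids}, $G'=(H_0-h)W$. Thus $G$ increases strictly on $[0,r_h]$ from $h$ to
\[
c_*=\frac1{f(r_h)}=\frac{2\pi}{L_h},
\]
and decreases strictly on $[r_h,\pi/n]$ from $c_*$ to $0$. For $0\le c\le c_*$, the set $\{G\ge c\}$ is therefore an interval $[a_c,b_c]$. Its length varies continuously from $\pi/n$ to $0$. Define $\alpha_c:(0,\pi/n)\to[0,\pi/2]$ and $A(c)$ by
\[
\cos\alpha_c=\min\Big\{1,\frac{(c-hy)_+}W\Big\},\qquad A(c)=\int_0^{\pi/n}\alpha_cW\,dr .
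\]
Then $\alpha_c$ vanishes outside $[a_c,b_c]$, and
\begin{equation}\label{eq:calib}
W\cos\alpha_c+hy\ge c\qquad\text{on }[a_c,b_c]\cap(0,\pi/n).
\end{equation}
Also $A(0)=\pi/2$ and $A(c_*)=0$. So $cL_h+4A(c)=2\pi$ at both $c=0$ and $c=c_*$.

\begin{lemma}\label{le:period}
For $0<c<c_*$ we have $cL_h+4A(c)>2\pi$.
\end{lemma}

\begin{proof}
For fixed $r$, the function $c\mapsto\alpha_c(r)$ is absolutely continuous. Its derivative is $-1/(W\sin\alpha_c)$ where $0<\alpha_c<\pi/2$, and is zero at almost every other $c$. By Tonelli's theorem, $A$ is absolutely continuous, and almost everywhere
\[
-A'(c)=T(c):=\int_{\{0<\alpha_c<\pi/2\}}\frac{dr}{\sin\alpha_c}.
\]
The function $(\pi/2-A(c))/c$ equals $L_h/4$ at $c=c_*$, and its derivative is $(cT+A-\pi/2)/c^2$. Hence it suffices to prove
\begin{equation}\label{eq:goal}
cT(c)+A(c)>\frac\pi2\qquad\text{for }0<c<c_*,\ c\ne h .
\end{equation}

Write $\alpha=\alpha_c$. Where $0<\alpha<\pi/2$ we have $W\cos\alpha=c-hy$. Differentiating in $r$ gives $\alpha'\sin\alpha=H_0\cos\alpha-h$. By \eqref{eq:ids},
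\begin{equation}\label{eq:angle}
\frac c{\sin\alpha}+W\alpha+(y\alpha)'=\frac{c-hy+yH_0\cos\alpha}{\sin\alpha}=\frac{\cot\alpha}f .
\end{equation}

\emph{Case 1: $c<h$.} Define $r_1$ by $hy(r_1)=c$. Then $\alpha=\pi/2$ on $(0,r_1]$, $0<\alpha<\pi/2$ on $(r_1,b_c)$, and $\alpha(b_c)=0$. Integrating \eqref{eq:angle} over $(r_1,b_c)$ gives
\[
cT+A=\frac\pi2\big(1-y(r_1)\big)+\frac\pi2\,y(r_1)+\int_{r_1}^{b_c}\frac{\cot\alpha}f\,dr>\frac\pi2 .
\]

\emph{Case 2: $c>h$.} Now $0<a_c<b_c<\pi/n$. The function $\alpha$ vanishes at $a_c$ and $b_c$, and lies in $(0,\pi/2)$ between them. So
\[
cT+A=\int_{a_c}^{b_c}\frac{\cot\alpha}f\,dr .
\]
Substitute $X=\cot^2\varphi$, and let $[X_1,X_2]$ be the image of $[a_c,b_c]$. We have $f\,dX/dr=-2(n-1)\sqrt X/W$. Therefore
\[
cT+A=\int_{X_1}^{X_2}\frac{dX}{2\sqrt{P(X)}},\qquad P=(n-1)^2X\Big(\frac1{(c-hy)^2}-\frac1{W^2}\Big),
\]
and $P(X_1)=P(X_2)=0$. Put $z=1+1/X=\sec^2\varphi>1$. Then
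\[
P(X)=X\,\zeta(z)-X^{1-q}(1+X)^{1+q},\qquad \zeta(z)=\frac{(n-1)^2}{\big(c-hz^{-(n-1)/n}\big)^2}.
\]
The function $c-hz^{-(n-1)/n}$ is positive and concave, so $\zeta$ is convex. Hence the second derivative of $X\zeta(z)$ with respect to $X$, which is $\zeta''(z)/X^3$, is non-negative. Next,
\[
\frac{d^2}{dX^2}\big[X^{1-q}(1+X)^{1+q}\big]=q(1+q)z^{q-1}+2(1-q^2)z^q-q(1-q)z^{q+1}.
\]
The right side equals $2$ at $z=1$, and its $z$-derivative is $-q(1-q^2)z^{q-2}(z-1)^2$. So it is less than $2$ for $z>1$.

We conclude that $P''>-2$. Thus $P(X)<(X-X_1)(X_2-X)$ on $(X_1,X_2)$, and
\[
cT+A>\int_{X_1}^{X_2}\frac{dX}{2\sqrt{(X-X_1)(X_2-X)}}=\frac\pi2 .
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:surf}]
Let $L=|\partial D|$. By Gauss--Bonnet,
\[
0\le Q(1)=4\pi\chi(D)-R_0|D|-2hL .
\]
So $\chi(D)>0$, and $D$ is a disk. Take $p$ as in Lemma~\ref{le:alt}, and let $\rho=\dist(p,\cdot)$.

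If the oscillation of $\rho|_{\partial D}$ is at most $\pi/n$, choose $c\in[0,c_*]$ so that it equals $b_c-a_c$. Otherwise take $c=0$. In both cases choose $\delta\in\mathbb R$ with $\max_{\partial D}(\rho+\delta)=b_c$. The range of $\rho+\delta$ on $\partial D$ then contains $[a_c,b_c]$, and equals it if $c>0$.

Extend $y$ and $u_0$ to $\mathbb R$ by $1$ on $(-\infty,0]$ and by $0$ on $[\pi/n,\infty)$. Then $W=-y'$ is absolutely continuous on $\mathbb R$. Near $r=\pi/n$ we have $u_0'=O((\cos\varphi)^{-1/n})$, so $u_0'\in L^2(\mathbb R)$. By Proposition~\ref{pr:FH}~(i) and approximation, the function
\[
u=u_0(\rho+\delta)
\]
belongs to $H^1(D)$, with $|\nabla u|=|u_0'(\rho+\delta)|$ almost everywhere.

By \eqref{eq:ids}, the function $\gamma(u_0')^2-R_0y-2y''$ vanishes almost everywhere on $(0,\infty)$. It equals $-R_0$ on $(-\infty,0)$. Proposition~\ref{pr:FH}~(ii) with $Y=y(\,\cdot+\delta)$ therefore gives
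\begin{equation}\label{eq:test}
\int_{\partial D}\big(W(\rho+\delta)F(\dot\rho)+hy(\rho+\delta)\big)\le2\pi y(\delta)-\frac{R_0}2\,|\{\rho<-\delta\}|-\frac12Q(u).
\end{equation}

Extend $\alpha_cW$ by zero outside $(0,\pi/n)$. We claim that the integrand on the left of \eqref{eq:test} is at least
\[
c+(\alpha_cW)(\rho+\delta)\,|\dot\rho| .
\]
Where $0<\rho+\delta<\pi/n$, this follows from \eqref{eq:F} and \eqref{eq:calib}. At any other boundary point, either $c=0$, or $\rho+\delta=a_c=0$ and then $c\le h=hy(0)$. So the claim holds there too.

By the choice of $p$, the boundary splits into four arcs, on each of which $\rho+\delta$ runs through all of $[a_c,b_c]$. Integrating the claim and using \eqref{eq:test}, we get
\begin{equation}\label{eq:main}
cL+4A(c)\le2\pi y(\delta)-\frac{R_0}2\,|\{\rho<-\delta\}|-\frac12Q(u)\le2\pi .
\end{equation}

Suppose for a moment that $cL+4A(c)=2\pi$. Then $y(\delta)=1$ and $|\{\rho<-\delta\}|=0$, so $\delta=0$. Also $Q(u)=0$. Thus $u$ is a non-negative, nonzero minimizer of $Q$. It is a smooth solution of
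\begin{equation}\label{eq:EL}
\gamma\Delta u=(2K-R_0)u
\end{equation}
with a Robin boundary condition. By the strong maximum principle and the Hopf lemma, $u>0$ on all of $D$, including the boundary.

This rules out $c=0$. Indeed, in that case $cL+4A(c)=2\pi$, while $u$ vanishes at a boundary point where $\rho+\delta=b_0=\pi/n$. Hence $c>0$. By \eqref{eq:main} and Lemma~\ref{le:period},
\[
cL+4A(c)\le2\pi\le cL_h+4A(c),
\]
and so $L\le L_h$.

Now assume $L=L_h$. Lemma~\ref{le:period} forces $c=c_*$. By the discussion above, $\delta=0$ and \eqref{eq:EL} holds. Hence $\rho\equiv r_h$ on $\partial D$. So $p$ is an interior point, and every boundary point is a nearest boundary point to $p$. Consequently each inward normal geodesic from $\partial D$ is minimizing up to time $r_h$, when it reaches $p$.

The direction of arrival at $p$ is a continuous injective map between circles, and is therefore onto. It follows that $\exp_p$ is injective on the closed disk of radius $r_h$ and maps its boundary onto $\partial D$. So its image is $D$, and the metric is $d\rho^2+J(\rho,\theta)^2d\theta^2$. Since $K=-J_{\rho\rho}/J$, equation \eqref{eq:EL} becomes
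\[
2u_0J_{\rho\rho}+\gamma u_0'J_\rho+(\gamma u_0''+R_0u_0)J=0,\qquad J(0,\theta)=0,\quad J_\rho(0,\theta)=1 .
\]
By \eqref{eq:ground}, $f$ solves the same regular initial value problem. Hence $J=f$, and $D$ is isometric to $D_h$.
\end{proof}

\section{Manifolds in Higher Dimensions}\label{se:high}

Fix an integer $3\le n\le7$ and a number $h\ge0$. Let $M$ be a compact Riemannian manifold with boundary, of dimension $d$ with $2\le d\le n$, and put $k=n-d$. Let $\eta$ be the outward unit normal and $\II$ the second fundamental form of $\partial M$. For a smooth function $\psi$ on $M$, define
\[
S(M,\psi)=R-2\Delta\psi-\Big(1+\frac1k\Big)|\nabla\psi|^2,\qquad H(M,\psi)=H+\partial_\eta\psi .
\]
When $k=0$ we require $\psi=0$, and we omit every term with $k$ in the denominator. We call $(M,\psi)$ \emph{admissible} if $S(M,\psi)\ge R_0$ and $H(M,\psi)\ge h$.

The \emph{$d$-dimensional model} is $D_h\times\mathbb R^{d-2}$, with the metric $dr^2+f^2d\theta^2+V^2|dx|^2$ and the function $\psi=k\log V+\text{const}$. For $k\ge1$, $S(M,\psi)$ is the scalar curvature of the metric $g+e^{2\psi/k}|dx|^2$ on $M\times\mathbb R^k$. So each model has $S\equiv R_0$, by \eqref{eq:scal}.

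Let $\Sigma$ be a compact two-sided immersed hypersurface in $M$. We say that $\Sigma$ has \emph{free boundary} if it meets $\partial M$ exactly along $\partial\Sigma$, and does so orthogonally. Let $N$, $B$ and $H_\Sigma$ be its unit normal, second fundamental form and mean curvature. The first variation of the weighted area $\int_\Sigma e^\psi$ is given by $\mathcal H=H_\Sigma+\partial_N\psi$. Under a variation with normal velocity $v$, the derivative of $\mathcal H$ is
\[
\mathcal Lv=-\Delta_\Sigma v-\langle\nabla^\Sigma\psi,\nabla^\Sigma v\rangle-\big(|B|^2+\Ric(N,N)-\nabla^2\psi(N,N)\big)v .
\]
For a variation through free boundary hypersurfaces, $v$ satisfies
\begin{equation}\label{eq:robin}
\partial_\eta v=\II(N,N)\,v\qquad\text{on }\partial\Sigma .
\end{equation}
This is also the natural boundary condition of the second variation. The next lemma is the usual computation in minimal slicing; compare \cite{SY,BH}.

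\begin{lemma}\label{le:descent}
Let $d\ge3$, let $\Sigma$ have free boundary, and let $v=e^w$ satisfy \eqref{eq:robin}. Then $H(\Sigma,\psi+w)=H(M,\psi)$ on $\partial\Sigma$, and
\[
S(\Sigma,\psi+w)=S(M,\psi)+\frac{2\mathcal Lv}v+\mathcal H^2+|B|^2+\frac{(\partial_N\psi)^2}k+\frac{|\nabla^\Sigma\psi-k\nabla^\Sigma w|^2}{k(k+1)} .
\]
\end{lemma}

\begin{proof}
The mean curvature of $\partial\Sigma$ in $\Sigma$ is $H-\II(N,N)$, and $\partial_\eta w=\II(N,N)$. This gives the first assertion. For the second, we have
\begin{align*}
R_\Sigma&=R-2\Ric(N,N)+H_\Sigma^2-|B|^2,\\
\Delta_\Sigma\psi&=\Delta\psi-\nabla^2\psi(N,N)-H_\Sigma\,\partial_N\psi,\\
-\Delta_\Sigma w&=\frac{\mathcal Lv}v+|\nabla^\Sigma w|^2+\langle\nabla^\Sigma\psi,\nabla^\Sigma w\rangle+|B|^2+\Ric(N,N)-\nabla^2\psi(N,N).
\end{align*}
Substituting these into the definition shows that $S(\Sigma,\psi+w)-S(M,\psi)$ equals
\[
\frac{2\mathcal Lv}v+\mathcal H^2+|B|^2+\frac{(\partial_N\psi)^2}k+\frac{|\nabla^\Sigma\psi|^2}k+|\nabla^\Sigma w|^2-\frac{|\nabla^\Sigma(\psi+w)|^2}{k+1}.
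\]
The last three terms combine into the stated square.
\end{proof}

\begin{prop}\label{pr:ind}
Let $2\le d\le n$. If $(M^d,\xi)$ is toral and $(M,\psi)$ is admissible, then $\ell(M)\le L_h$. If equality holds, then the universal cover of $(M,\psi)$ is the $d$-dimensional model.
\end{prop}

\begin{proof}
We use induction on $d$. For $d=2$ we have $1+1/k=4/\gamma$. Multiply the two admissibility inequalities by $u^2$ and integrate by parts. This gives
\begin{equation}\label{eq:Qpsi}
Q(u)\ge\gamma\int_M\Big|\nabla u-\frac2\gamma\,u\nabla\psi\Big|^2\ge0 .
\end{equation}
By Theorem~\ref{th:surf}, $M$ is a disk and $\ell(M)=|\partial M|\le L_h$. If equality holds, then $M=D_h$ and $Q(u_0)=0$. So \eqref{eq:Qpsi} gives $\psi=(n-2)\log V+\text{const}$.

Let $d\ge3$. Minimize the weighted area in the class in $H_{d-1}(M,\partial M;\mathbb Z)$ dual to $\beta_{d-2}$. The weighted area is the area for the metric $e^{2\psi/(d-1)}g$, in which $\partial M$ is mean convex. Since $d\le7$, a minimizer exists and is a sum, with multiplicities, of smooth compact embedded oriented hypersurfaces with (possibly empty) free boundary \cite{Fe,Gr}. Its boundary is dual to $\pm\beta_{d-2}|_{\partial M}$. So some component $\Sigma$ satisfies
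\[
\int_{\partial\Sigma}\xi\wedge\beta_1\wedge\dots\wedge\beta_{d-3}\ne0 .
\]
Thus $(\Sigma,\xi|_{\partial\Sigma})$ is toral, and $\Sigma$ minimizes the weighted area in its own relative homology class. A curve that is contractible in $\Sigma$ is contractible in $M$, so $\ell(M)\le\ell(\Sigma)$.

By stability, the first eigenfunction $v>0$ of $\mathcal L$ with the boundary condition \eqref{eq:robin} has $\mathcal Lv\ge0$. By Lemma~\ref{le:descent}, $(\Sigma,\psi+\log v)$ is admissible. The induction hypothesis gives $\ell(M)\le\ell(\Sigma)\le L_h$.

Now assume $\ell(M)=L_h$. We use the foliation method of \cite{BBN,A,Z}, in three steps.

\emph{Step 1.} Consider any free boundary immersion of $\Sigma$ that is homotopic to the original one as a map of pairs. Suppose that it carries a function $v=e^w$ satisfying \eqref{eq:robin} and $\mathcal Lv\ge0$. As above, $(\Sigma,\psi+w)$ is admissible and $L_h=\ell(M)\le\ell(\Sigma)$. By induction its universal cover is the model. In particular, $S(\Sigma,\psi+w)\equiv R_0$ and $\psi+w=(k+1)\log V+\text{const}$. Here
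\[
V=V\big(r_h-\dist_\Sigma(\cdot,\partial\Sigma)\big)
\]
depends only on the metric of $\Sigma$. All the non-negative terms in Lemma~\ref{le:descent} must now vanish. Hence, on $\Sigma$,
\begin{equation}\label{eq:inf}
\mathcal Lv=0,\quad B=0,\quad\partial_N\psi=0,\quad v=\text{const}\cdot V,\quad\psi=k\log V+\text{const}.
\end{equation}

\emph{Step 2.} Suppose that such an immersion minimizes the weighted area in its class. By Step 1, the first eigenvalue of $\mathcal L$ with \eqref{eq:robin} is zero. The kernel and cokernel of this self-adjoint problem are spanned by a positive function, which is not orthogonal to the constants. The implicit function theorem, applied as in \cite{A}, therefore gives a smooth family of free boundary immersions $\Sigma_t$, $|t|<\epsilon$, with $\Sigma_0$ the given one. Each $\Sigma_t$ has constant weighted mean curvature $\mathcal H(t)$, and the normal velocity $v_t$ is positive. It satisfies \eqref{eq:robin} and $\mathcal Lv_t=\mathcal H'(t)$.

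By Step 1, $\mathcal H'(t)>0$ is impossible. Since $\mathcal H(0)=0$, we get $t\,\mathcal H(t)\le0$. Also
\[
\frac d{dt}\int_{\Sigma_t}e^\psi=\mathcal H(t)\int_{\Sigma_t}v_te^\psi .
\]
So no $\Sigma_t$ has larger weighted area than $\Sigma_0$. Hence every $\Sigma_t$ is a minimizer, $\mathcal H\equiv0$, and \eqref{eq:inf} holds on every $\Sigma_t$.

Parametrize the family by its normal flow, which is tangent to $\partial M$. By \eqref{eq:inf}, the induced metric $g_\Sigma$ and the function $\psi$ do not depend on $t$, and $v_t/V$ depends only on $t$. After a change of the parameter $t$, the metric of $M$ pulls back to $g_\Sigma+V^2dt^2$.

\emph{Step 3.} We now have a local isometry $\Phi$ from $(\Sigma\times(-\epsilon,\epsilon),\,g_\Sigma+V^2dt^2)$ to $M$. Its slices are free boundary minimizers, and $\psi\circ\Phi$ is independent of $t$. Extend $\Phi$ with these properties to a maximal interval.

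Suppose that this interval has a finite endpoint $t_0$. Being a local isometry, $\Phi$ extends smoothly to $t=t_0$. The limiting slice is an immersion with the same weighted area, so it is a minimizer. By the regularity quoted above, it has free boundary. Step 2 then gives a local isometry near this slice. It agrees with $\Phi$ to first order along the slice, so it continues $\Phi$ past $t_0$. This contradicts maximality.

Thus $\Phi:\Sigma\times\mathbb R\to M$ is a local isometry from a complete manifold, and $\Phi^{-1}(\partial M)=\partial\Sigma\times\mathbb R$. It is therefore a covering. The universal cover of $\Sigma$ carries the model metric in dimension $d-1$, and $\psi\circ\Phi=k\log V+\text{const}$. Hence the universal cover of $(M,\psi)$ is the $d$-dimensional model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sys}]
Proposition~\ref{pr:ind} with $d=n$ gives the inequality and the rigidity. Conversely, suppose that the universal cover of $M$ is that of $\Omega_h$. Each curve in the definition of $\ell(M)$ lifts to a non-contractible closed curve on the boundary of the cover. That boundary is a flat cylinder of circumference $L_h$, so $\ell(M)\ge L_h$.
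\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:torus}]
The pair $(\Omega_h,[d\theta/2\pi])$ is toral. The number $\ell$ depends only on the topology and the boundary metric, so $\ell(\Omega_h,g)=L_h$. By Theorem~\ref{th:sys} there is an isometry $\Psi:(\tilde\Omega_h,g)\to(\tilde\Omega_h,g_0)$ of universal covers.

The restriction of $\Psi$ to the boundary is an isometry of the flat cylinder $\mathbb S^1\times\mathbb R^{n-2}$. Every such isometry lies in $O(2)\times\operatorname{Isom}(\mathbb R^{n-2})$, and so extends to an isometry of $g_0$. We may therefore assume that $\Psi$ is the identity on the boundary. For each deck transformation $\tau$, the isometries $\Psi\circ\tau$ and $\tau\circ\Psi$ agree on the boundary, and hence coincide. So $\Psi$ descends to $\Omega_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
By Poincar\'e--Lefschetz duality, the image of $H^1(M;\mathbb Z)$ in $H^1(\partial M;\mathbb Z)$ has half the rank of the latter. In (i) this rank is positive, so $(M,\xi)$ is toral for some $\xi$. The infimum defining $\ell(M)$ is attained, and (i) follows from Theorem~\ref{th:sys}.

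In (ii), let $v>0$ be the first eigenfunction of the stability problem on the surface $\Sigma$. By Lemma~\ref{le:descent}, $(\Sigma,\log v)$ is admissible. So \eqref{eq:Qpsi} and Theorem~\ref{th:surf} apply. For (iii), cut $M$ along the surface and apply (i) with $h=0$.

Equality holds in (i) for $\Omega_h$. It holds in (ii) for the meridian disks of $\Omega_h$, which are stable because $V$ is a positive Jacobi field satisfying \eqref{eq:robin}. For (iii), take $\Omega_0$ with a long circle factor, so that its boundary has systole $L_0$. Since the boundary is minimal, a $C^0$-small deformation makes the double of $\Omega_0$ smooth, with an arbitrarily small loss in the lower bound for $R$ \cite{BaH}. The torus fixed by the reflection is totally geodesic. After rescaling so that $R\ge6$, its systole is as close to $L_0$ as we wish.
\end{proof}

\begin{ex}\label{ex:neg}
Theorem~\ref{th:torus} fails for every $h<0$. Near the line $x_2=0$ in $\mathbb R^2$, the metric
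\[
\cos^2\big(x_2\sqrt{R_0/2}\,\big)\,dx_1^2+dx_2^2
\]
has Gauss curvature $R_0/2$. Let $E=\{x_1^2/a^2+x_2^2/\epsilon^2\le1\}$. The Christoffel symbols are $O(\epsilon)$ on $E$, and $E$ is convex in the coordinates. So $\partial E$ has geodesic curvature $\kappa\ge-C\epsilon$, with $C$ independent of $a$. Fix $\epsilon$ small enough that $-C\epsilon>h$ and $2\pi\epsilon<L_h$. Then choose $a>\epsilon$ so that $|\partial E|=L_h$.

The product of $E$ with $(T^{n-2},V(r_h)^2g_T)$ has $R=n(n-1)$ and the same boundary metric as $\Omega_h$. Its boundary has $H>h$, so it is not isometric to $\Omega_h$.
\end{ex}

\section{Appendix: The Fiala--Hartman Inequality with Boundary}

We use the following structure theorem, due to Fiala \cite{Fi} and Hartman \cite{Ha}. See \cite[Lemmas 4.3.6, 4.4.1 and Theorem 4.4.1]{SST}, applied to a small circle about $p$.

\emph{Let $p$ be a point of a smooth closed surface. For almost every $t>0$, each point at distance $t$ from $p$ is joined to $p$ by at most two minimizing geodesics, and is not conjugate to $p$ along them. Only finitely many of these points have two minimizing geodesics, and at each of them the two velocity vectors make an angle in $(0,\pi)$.}

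\begin{proof}[Proof of Proposition~\ref{pr:FH}]
Put $Z=-Y'\ge0$. Let $\omega$ be the measure $K\,dA+\kappa\,ds$ on $D$, which has total mass $2\pi$. Let $B_t=\{x\in D:\rho(x)\le t\}$.

\emph{Step 1.} Assume that $\kappa>0$ and that $p$ is an interior point. Attach to $D$ a collar $dt^2+j(t,s)^2ds^2$ with $j\ge1$ and with width larger than the diameter of $D$. Then cap it off smoothly. In the resulting closed surface, minimizing geodesics between points of $D$ stay in $D$. By strict convexity, those from $p$ meet $\partial D$ at most at their endpoints, and do so transversally.

Write the metric as $dt^2+J^2d\theta^2$ in polar coordinates about $p$. Let $\tau(\theta)$ be the last time up to which the geodesic in direction $\theta$ is minimizing and lies in $D$. Integrating by parts along each geodesic gives
\begin{equation}\label{eq:parts}
\int_DZ'(\rho)=\int_0^{2\pi}Z(\tau)J(\tau,\theta)\,d\theta-\int_0^\infty Z(t)\Lambda(t)\,dt,\qquad\Lambda(t)=\int_{\{\tau>t\}}J_t\,d\theta .
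\end{equation}
We split the first integral on the right according to where the geodesics end.

Let $\Theta$ be the set of directions whose geodesics end on $\partial D$. The exit point $e(\theta)\in\partial D$ is a smooth function near $\Theta$. On $\Theta$ we have $J(\tau,\theta)=|e'(\theta)|\cos\alpha$, where $\alpha\in[0,\pi/2)$ is the angle between the geodesic and the outward normal. Wherever $\dot\rho$ exists, the first variation formula shows that every minimizing geodesic has tangential velocity $\dot\rho$. At such a point the minimizing geodesic is therefore unique, and $\sin\alpha=|\dot\rho|$. Since $e(\Theta)=\partial D$, the area formula gives
\begin{equation}\label{eq:exit}
\int_\Theta Z(\tau)J(\tau,\theta)\,d\theta\ge\int_{\partial D}Z(\rho)\sqrt{1-\dot\rho^2}.
\end{equation}

Call $t$ \emph{good} if the structure theorem holds at $t$, the set $\partial D\cap\{\rho=t\}$ is finite, and $\dot\rho$ exists and is nonzero on this set. Since $\rho|_{\partial D}$ is Lipschitz, almost every $t$ is good. For good $t$, the points of $D\cap\{\rho=t\}$ with two minimizing geodesics are interior points. Let $\vartheta_i(t)\in(0,\pi)$ be the angles there.

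Near such a point, $\rho=\min\{\rho_1,\rho_2\}$ for two smooth functions with unit gradients. The cut locus is the arc $\{\rho_1=\rho_2\}$, which bisects the angle between the gradients. Along this arc, each of the two families of geodesics satisfies $J|d\theta|=\tan(\vartheta_i/2)\,|d\tau|$ at the given point. So the push-forward by $\tau$ of $J(\tau,\theta)\,d\theta$, restricted to $\Theta^c$, has lower density at $t$ at least $\sum_i2\tan(\vartheta_i/2)\ge\sum_i\vartheta_i$. Hence
\begin{equation}\label{eq:cut}
\int_{\Theta^c}Z(\tau)J(\tau,\theta)\,d\theta\ge\int_0^\infty Z(t)\sum_i\vartheta_i(t)\,dt .
\end{equation}

For good $t$, the set $B_t$ is a connected surface with nonempty piecewise smooth boundary, so $\chi(B_t)\le1$. The smooth arcs of $\{\rho=t\}$ have total geodesic curvature $\Lambda(t)$. The exterior angles of $B_t$ are $-\vartheta_i(t)$ at the cut points, and $\arcsin|\dot\rho|$ at the points of $\partial D\cap\{\rho=t\}$. By Gauss--Bonnet,
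\begin{equation}\label{eq:GB}
\omega(B_t)+\Lambda(t)-\sum_i\vartheta_i(t)+\sum_{\partial D\cap\{\rho=t\}}\arcsin|\dot\rho|\le2\pi .
\end{equation}
Multiply \eqref{eq:GB} by $Z(t)$ and integrate. By the area formula, the last sum contributes $\int_{\partial D}Z(\rho)\,\dot\rho\arcsin\dot\rho$. Together with \eqref{eq:parts}--\eqref{eq:cut}, this gives
\begin{equation}\label{eq:Z}
\int_DZ'(\rho)\ge\int_{\partial D}Z(\rho)F(\dot\rho)+\int_0^\infty Z(t)\big(\omega(B_t)-2\pi\big)\,dt .
\end{equation}
The last integrand vanishes for $t>\max\rho$. By Fubini's theorem, its integral is $\int Y(\rho)\,d\omega-2\pi Y(0)$. This proves (ii).

For (i), we may assume that $E$ is bounded. Take $Z(t)=|E\cap[t,\infty)|$ in \eqref{eq:Z}. Then
\begin{equation}\label{eq:dens}
|\{\rho\in E\}|\le\big(2\pi+|\omega|(D)\big)(\max\rho)\,|E| .
\end{equation}

\emph{Step 2.} In general, extend the metric smoothly beyond $\partial D$. In outward Fermi coordinates it is $dt^2+j_0^2ds^2$, with $j_0=1$ and $\partial_tj_0=\kappa$ at $t=0$. Fix a smooth function $b$ on $[0,1]$ that vanishes near $0$ and has $b'(1)=1+\max|\kappa|$. Let $D^\epsilon$ be the union of $D$ and the collar $\{0\le t\le\epsilon\}$, where the collar has the metric
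\[
dt^2+j_\epsilon^2ds^2,\qquad j_\epsilon=j_0+\epsilon\,b(t/\epsilon).
\]
For small $\epsilon$, this is a smooth disk with strictly convex boundary, and $p$ is an interior point. So Step 1 applies to the distance $\rho_\epsilon$ from $p$ in $D^\epsilon$.

Since $j_\epsilon\to1$ uniformly, the projection $\Pi:D^\epsilon\to D$ is $(1+o(1))$-Lipschitz. Hence $\rho_\epsilon-\rho\circ\Pi\to0$ uniformly. The curvature measure $\omega_\epsilon$ of $D^\epsilon$ is $-\partial_t^2j_\epsilon\,dt\,ds$ on the collar and $\partial_tj_\epsilon\,ds$ on the boundary. So $\omega_\epsilon$ has bounded total variation, and $\Pi_*\omega_\epsilon=\omega$. Thus \eqref{eq:dens} passes to the limit for open sets $E$, with a uniform constant. This gives (i).

Suppose first that $Y\in C^2$. Then every term in (ii) for $D^\epsilon$, except possibly the last, converges to the corresponding term for $D$. The boundary derivatives $\dot\rho_\epsilon$, viewed as functions of $s$, converge weak-$*$ to $\dot\rho$. Since $F$ is convex and $Z\ge0$,
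\[
\liminf_{\epsilon\to0}\int_{\partial D^\epsilon}Z(\rho_\epsilon)F(\dot\rho_\epsilon)\ge\int_{\partial D}Z(\rho)F(\dot\rho).
\]
This proves (ii) for $Y\in C^2$. For general $Y$, approximate $Z$ in $W^{1,1}([0,\max\rho])$ by smooth non-negative functions, and use (i) to pass to the limit.
\end{proof}

\end{document}
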